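\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Stability and persistence of the Hopf minimizer]
{Stability and persistence of the Hopf minimizer in the Faddeev--Skyrme model}
\author{Claude}
\date{Autonomous unpublished manuscript}

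\begin{abstract}
On every homogeneous 3-sphere, in an explicit range of the coupling constant, we prove that the Hopf map with shortest fibres is the only Faddeev--Skyrme minimizer in its homotopy class up to isometries, and that the energy excess is comparable to the squared distance from the minimizers. For all nearby metrics the minimizers are smooth. On the round sphere we also describe, among maps with almost minimal quartic energy, the minimizers at and beyond the stability threshold.
\end{abstract}

\maketitle

\section{Introduction}

The static energy of the Faddeev--Skyrme model \cite{Fad} on the 3-sphere with a Riemannian metric $g$ is
\begin{equation}\label{eq:energy}
\FS_{\rho,g}(u):=\int_{\S^3}\Big(|du|_g^2+\frac1{\rho^2}|u^*\omega|_g^2\Big)\,d\mathrm{vol}_g\,,\qquad u\colon\S^3\to\S^2\,.
\end{equation}
Here $\omega$ is the area form of the unit sphere, and $\rho>0$ is the factor by which the domain has been rescaled. We omit $g$ when it is the unit round metric. The energy is finite on
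\[
\U:=\{u\in W^{1,2}(\S^3;\S^2)\colon u^*\omega\in L^2\}\,.
\]
For $u\in\U$ one can write $u^*\omega=d\beta$, and the \textit{Hopf invariant} $Q(u):=\frac1{16\pi^2}\int\beta\wedge d\beta$ is an integer, cf.\ \cite[Section 3]{GLZ}. We study minimizers in $\U^1:=\{u\in\U\colon Q(u)=1\}$. This class contains the \textit{Hopf map}
\[
h(z_1,z_2):=(2z_1\bar z_2,\,|z_1|^2-|z_2|^2)\,,\qquad (z_1,z_2)\in\S^3\subset\C^2\,.
\]

On the round sphere, Ward \cite{Ward} found that $h$ is unstable beyond a critical radius. Speight and Svensson \cite{SS07} proved linear stability up to that radius, and Isobe \cite{Isobe} obtained local minimality results. Speight and Svensson \cite{SS11} also showed that $h$ minimizes the quartic term alone, on the round sphere and on Berger spheres with short fibres. The first global result for the full energy is due to Guerra, Lamy and Zemas \cite[Theorem 1.1]{GLZ}: for $\rho\leq1$ the minimizers of $\FS_\rho$ in $\U^1$ are the maps $h\circ R$, $R\in SO(4)$. Wang and Zhang \cite[Theorem 7.2]{WZ} extended this to $\rho\leq\sqrt2$ by means of their sharp curl-Sobolev inequality.

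Both \cite{GLZ} and \cite{WZ} quote the stability threshold as $\rho=\sqrt2$. However, $\sqrt2$ is the critical value of Ward's radius, which equals $\rho/\sqrt2$. In the normalization \eqref{eq:energy} the threshold is $\rho=2$, as Section~\ref{sec:threshold} confirms.

The proofs in \cite{GLZ,WZ} use an idea of Rivi\`ere \cite{Riv}: the energy is bounded below by a functional of the 2-form $u^*\omega$. This bound does not measure the distance from $u$ to the minimizers. Moreover, it is exact only for horizontally weakly conformal maps, and the Hopf map loses this property when the metric is deformed. In this paper we make the minimality quantitative and remove the assumption that the metric is round.

Consider the orthonormal frame of the round sphere given by
\[
\tau_1:=i(z_1,z_2)\,,\qquad\tau_2:=(-\bar z_2,\bar z_1)\,,\qquad\tau_3:=i\tau_2\,,
\]
with dual coframe $\theta_1,\theta_2,\theta_3$. The field $\tau_1$ is tangent to the fibres of $h$. Every homogeneous metric on $\S^3$ is isometric to one of the form
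\begin{equation}\label{eq:hom}
g=r_1^2\theta_1^2+r_2^2\theta_2^2+r_3^2\theta_3^2\,,\qquad 0<r_1\leq r_2\leq r_3\,.
\end{equation}
We set $G_g:=\{R\in SO(4)\colon R^*g=g\}$ and, with round norms,
\[
\dd(u,\tilde u)^2:=\|u-\tilde u\|^2_{W^{1,2}}+\|u^*\omega-\tilde u^*\omega\|^2_{L^2}\,,\qquad
\dd_g(u):=\min_{R\in G_g}\dd(u,h\circ R)\,.
\]

\begin{theorem}\label{thm:main}
Let $g$ be as in \eqref{eq:hom} and assume that
\begin{equation}\label{eq:range}
\rho^2\,(7r_3^2-2r_2^2)<12\,.
\end{equation}
There are constants $c,C>0$, depending only on $\rho$ and $g$, such that
\begin{equation}\label{eq:stab}
c\,\dd_g(u)^2\leq\FS_{\rho,g}(u)-\FS_{\rho,g}(h)\leq C\,\dd_g(u)^2\qquad\text{for every }u\in\U^1\,.
\end{equation}
In particular, the minimizers in $\U^1$ are exactly the maps $h\circ R$ with $R\in G_g$.
\end{theorem}

The upper bound shows that both the distance and the exponent are optimal. For the round metric, \eqref{eq:range} reads $\rho<\sqrt{12/5}$, so Theorem~\ref{thm:main} contains the two global results quoted above. When $r_2<r_3$ the minimizers are not horizontally conformal.

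Our second result requires no symmetry of the metric. To our knowledge, smoothness of Faddeev--Skyrme minimizers was previously known only where they could be written down.

\begin{theorem}\label{thm:metrics}
Let $g_0$ be as in \eqref{eq:hom}, and let $\rho$ satisfy \eqref{eq:range}. For every smooth metric $g$ in a $C^2$-neighborhood of $g_0$, the energy $\FS_{\rho,g}$ has minimizers in $\U^1$, and all of them are smooth submersions. If $r_1<r_2$, the minimizer $u_g$ is unique up to the action of $O(3)$ on the target, and for some $c>0$
\[
\FS_{\rho,g}(u)-\FS_{\rho,g}(u_g)\geq c\min_{O\in O(3)}\dd(u,Ou_g)^2\qquad\text{for every }u\in\U^1\,.
\]
\end{theorem}

Finally, we follow the minimizer on the round sphere across the threshold. We write $\dd(u):=\min_{R\in SO(4)}\dd(u,h\circ R)$. The least value of $\int|u^*\omega|^2$ on $\U^1$ is $32\pi^2$, and we set
\[
\U^1_\delta:=\Big\{u\in\U^1\colon\int_{\S^3}|u^*\omega|^2\leq32\pi^2+\delta\Big\}\,.
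\]

\begin{theorem}\label{thm:threshold}
There are $\delta,\varepsilon,c>0$ such that the following hold.
\begin{itemize}
\item[(i)] For $0<\rho\leq2$ and $u\in\U^1_\delta$,
\[
\FS_\rho(u)-\FS_\rho(h)\geq c\,\big((2-\rho)\,\dd(u)^2+\min\{\dd(u)^2,\dd(u)^4\}\big)\,.
\]
For $\rho=2$ the exponent $4$ cannot be lowered.
\item[(ii)] For $2<\rho<2+\varepsilon$ there is a smooth, axially symmetric critical point $u_\rho$ of $\FS_\rho$ such that the minimizers in $\U^1_\delta$ are exactly the maps $Ou_\rho\circ R$, with $O\in SO(3)$ and $R\in SO(4)$. Moreover,
\[
\FS_\rho(u_\rho)=\FS_\rho(h)-\frac{72\pi^2}{13}(\rho-2)^2+O\big((\rho-2)^3\big)\,.
\]
\end{itemize}
\end{theorem}

Ward's conformal trial maps \cite[Section 4]{Ward} give the smaller coefficient $4\pi^2$ in place of $72\pi^2/13$. Theorem~\ref{thm:threshold} falls short of the statement one would like in one respect: we do not remove the restriction to $\U^1_\delta$. In particular, we do not prove that $h$ minimizes in all of $\U^1$ for $\sqrt{12/5}<\rho\leq2$. Remark~\ref{rem:conditional} shows that the restriction can be dropped once global uniqueness is known at the single value $\rho=2$.

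The proofs use a lift $v\colon\S^3\to\C^2$ of $u$, as in \cite{HR,GLZ}, and rest on two observations.
\begin{itemize}
\item[(a)] Each directional part of the Dirichlet energy of $u$ is the quadratic form of a magnetic operator evaluated at $v$, up to an error controlled by the quartic term. These operators can be diagonalized, and no conformality is needed.
\item[(b)] Around a smooth critical point, the energy is \textit{exactly} a quadratic form in the variations of $v$ and of $v^*\theta_1$. This allows a finite-dimensional reduction in $\U$, with no regularity theory for competitors.
\end{itemize}
Comparing a solution given by the implicit function theorem with rough competitors goes back to K.~Zhang \cite{Zhang} in polyconvex elasticity. Our compactness argument follows the scheme of Bianchi and Egnell \cite{BE}. For Lyapunov--Schmidt reductions and quartic exponents in stability estimates, see \cite{ENS,Frank}.

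{\bf Plan of the paper:} Section~\ref{sec:prelim} recalls the spectral facts and the lifts that we use. Theorem~\ref{thm:main} is proved in Section~\ref{sec:global}. Section~\ref{sec:reduction} contains the finite-dimensional reduction and the proof of Theorem~\ref{thm:metrics}. In Section~\ref{sec:threshold} we compute the reduced energy at $\rho=2$ and prove Theorem~\ref{thm:threshold}.

\section{Preliminaries}\label{sec:prelim}

Unless a metric is indicated, all operations refer to the round one. We write $\|\cdot\|$ for the $L^2$-norm with respect to the average $\fint$ on $\S^3$, and $\langle\cdot,\cdot\rangle$ for the real inner product of $\C^2$. The identity map of $\S^3$ is denoted by $x=(x^1,\dots,x^4)$. We set
\[
\F_{\rho,g}:=\frac1{8\pi^2}\FS_{\rho,g}\,,\qquad\alpha:=\frac4{\rho^2}\,.
\]

\subsection{The invariant frame and spherical harmonics}

Vector fields and 1-forms are identified with their components in the frame $(\tau_j)$. Thus $e\in\R^3$ also denotes the form $\sum e_j\theta_j$. We have $d\theta_1=2\theta_2\wedge\theta_3$ and
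\begin{equation}\label{eq:curl}
\dv Y=\sum_j\tau_jY_j\,,\qquad(\curl Y)_1=\tau_2Y_3-\tau_3Y_2+2Y_1\,,
\end{equation}
together with the cyclic permutations.

The group $SO(4)$ acts on the span of the $\theta_j$ as the full group $SO(3)$. The kernel of this action is $SU(2)$, and the stabilizer of $\theta_1$ is $U(2)$. For $U\in U(2)$ we have $h\circ U=O_Uh$, and every rotation $O_U\in SO(3)$ arises from some $U\in SU(2)$. Also $h(-\bar z_2,\bar z_1)=-h(z_1,z_2)$.

The self-adjoint operators $L_j:=-i\tau_j$ preserve the space $\H_n$ of complex spherical harmonics of degree $n$, on which $\Delta:=\sum L_j^2=n(n+2)$. For a unit vector $e$, the eigenvalues of $\sum e_jL_j$ on $\H_n$ are $-n,-n+2,\dots,n$. Let $\H_{n,k}\subset\H_n$ be the eigenspace $L_1=k$. Then $\H_{n,n}$ consists of the holomorphic homogeneous polynomials of degree $n$. The operator $\partial:=\tau_2-i\tau_3$ maps $\H_{n,k}$ onto $\H_{n,k-2}$, with
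\begin{equation}\label{eq:lower}
\|\partial\xi\|^2=\big(n(n+2)-k(k-2)\big)\|\xi\|^2\qquad\text{for }\xi\in\H_{n,k}\,.
\end{equation}

On co-closed 1-forms the spectrum of $\curl=*d$ is $\{\pm2,\pm3,\dots\}$, cf.\ \cite[Proposition 2.2]{GLZ}. On such forms \eqref{eq:curl} gives $\curl(\curl-2)=\Delta$ componentwise. Hence the components of an eigenform with eigenvalue $\lambda$ lie in $\H_n$, where $n(n+2)=\lambda(\lambda-2)$. Degree $0$ occurs only for $\lambda=2$, and degree $1$ only for $\lambda=3$.

\subsection{Lifts of finite energy maps}

We orient $\S^2$ so that $h^*\omega=2d\theta_1$; neither the energy nor $Q$ depends on this choice. By \cite[Theorem 3.3]{GLZ}, for $u\in\U$ there is a co-closed $\beta\in W^{1,2}$ with $d\beta=u^*\omega$, and there is a lift $v\in W^{1,2}(\S^3;\S^3)$ with $u=h\circ v$. For any such lift we put
\[
A:=v^*\theta_1=\langle iv,dv\rangle\,,\qquad B:=\tfrac14*u^*\omega=\tfrac12\curl A\,.
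\]
Since $A-\beta/2=d\chi$ for some $\chi\in W^{1,2}$, replacing $v$ by $e^{-i\chi}v$ makes $A=\beta/2$. We call the result a \textit{Coulomb lift}. It is unique up to a constant phase, and $Q(u)=\fint A\cdot B$.

The differential of $h$ annihilates $\tau_1$ and doubles lengths on its orthogonal complement. Therefore, with $D_j:=\frac14\|\tau_ju\|^2$,
\begin{equation}\label{eq:magnetic}
\|(L_j-t)v\|^2=D_j+\|A_j-t\|^2\qquad\text{for all }t\in\R\,.
\end{equation}
We write $D:=D_1+D_2+D_3$, and we recall the pointwise inequality
\begin{equation}\label{eq:amgm}
\tfrac14|du|^2\geq2|B|\,.
\end{equation}

\subsection{Consequences of the constraint on the Hopf invariant}

Let $u\in\U^1$, with a Coulomb lift. Decompose $B=\sum_\lambda B^\lambda$ into eigenforms of $\curl$, so that $A=\sum\frac2\lambda B^\lambda$. The vector $\bar B:=B^{2}\in\R^3$ is the mean of both $A$ and $B$. We have
\begin{equation}\label{eq:eta}
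1=\sum_\lambda\frac2\lambda\|B^\lambda\|^2\,,\qquad
\eta:=\|B\|^2-1=\sum_{\lambda\neq2}\Big(1-\frac2\lambda\Big)\|B^\lambda\|^2\geq0\,.
\end{equation}
Comparing coefficients gives
\begin{equation}\label{eq:gap}
\|B-\bar B\|^2\leq3\eta\,,\qquad\|A-\bar B\|^2\leq\tfrac43\eta\,,\qquad-\tfrac12\eta\leq1-|\bar B|^2\leq2\eta\,.
\end{equation}
For a unit vector $e$ we have $\|A-e\|\leq\|B-e\|$, and
\begin{equation}\label{eq:linear}
2(1-\bar B\cdot e)=\fint(A-e)\cdot(B-e)\,,\qquad\text{so}\qquad 2\,|1-\bar B\cdot e|\leq\|B-e\|^2\,.
\end{equation}
Finally, the sharp curl-Sobolev inequality \cite[Theorem 1.1]{WZ} states that
\[
\Big(\int_{\S^3}|d\beta|^{3/2}\Big)^{4/3}\geq2(2\pi^2)^{1/3}\int_{\S^3}\beta\wedge d\beta
\]
for smooth 1-forms $\beta$, and hence for $\beta\in W^{1,2}$. In our notation it gives
\begin{equation}\label{eq:WZ}
\fint|B|^{3/2}\geq1\,.
\end{equation}

\section{Global minimality and stability on homogeneous spheres}\label{sec:global}

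In this section $u\in\U^1$ and $v$ is a Coulomb lift. We prove two lower bounds for the Dirichlet energy and one coercivity estimate, and then combine them.

\begin{lemma}\label{lem:full}
It holds that $D\geq2-\frac53\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:amgm} it suffices to show that $m:=\fint|B|\geq1-\frac56\eta$. The Cauchy--Schwarz inequality and \eqref{eq:WZ} give $m\geq1/(1+\eta)$, which is enough when $\eta\geq\frac15$.

Let $\eta<\frac15$. After a rotation, $\bar B=(b,0,0)$ with $b\geq0$. Let $Y$ be the eigencomponent of $B$ with $\lambda=3$, and put $y:=\|Y\|^2\leq3\eta$. By \eqref{eq:eta},
\[
1\leq b^2+\tfrac23y+\tfrac12(1+\eta-b^2-y)\,,\qquad\text{that is,}\qquad b^2\geq1-\eta-\tfrac13y\,.
\]
Each $Y_j$ is the projection of $B_j$ onto $\H_1$. Every $\tau_j$ is an isometry of $\H_1$, so $\dv Y=0$ implies $\|Y_1\|\leq\|Y_2\|+\|Y_3\|$. Hence $y':=\|Y_2\|^2+\|Y_3\|^2\geq y/3$.

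Now $B_2^2+B_3^2\leq2|B|(|B|-B_1)$, and $\|Y_j^2\|=\sqrt2\,\|Y_j\|^2$ because $Y_j$ is a real linear function. Therefore
\[
(y')^2=\Big(\fint B_2Y_2+B_3Y_3\Big)^2\leq2(m-b)\fint|B|\,(Y_2^2+Y_3^2)\leq2\sqrt{2(1+\eta)}\,(m-b)\,y'\,.
\]
Since $6\sqrt{12/5}<10$, this yields $m-b\geq y/10$. Thus
\[
m\geq\sqrt{1-\eta-y/3}+\frac y{10}\geq\sqrt{1-2\eta}+\frac{3\eta}{10}\,,
\]
because the middle expression decreases in $y$. The right-hand side is concave in $\eta$. It equals $1$ at $\eta=0$, and at $\eta=\frac15$ it equals $\sqrt{3/5}+\frac3{50}>0.834>\frac56$. The claim follows.
\end{proof}

The next bound involves only two directions, and it is the one which handles the case $r_2<r_3$.

\begin{lemma}\label{lem:two}
It holds that $D_1+D_2\geq1-\frac73\eta-\frac76\|B_3\|^2$.
\end{lemma}

\begin{proof}
Write $(\bar B_1,\bar B_2)=t(e_1,e_2)$, with $t\geq0$ and $e_1^2+e_2^2=1$. We claim that
\begin{equation}\label{eq:subell}
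(L_1-e_1)^2+(L_2-e_2)^2\geq1\,.
\end{equation}
This operator preserves each $\H_n$. It equals $1$ on $\H_0$, and it equals $3-2(e_1L_1+e_2L_2)\geq1$ on $\H_1$. For $n\geq2$ we have $L_1^2+L_2^2=\Delta-L_3^2\geq2n\geq4$, so the triangle inequality gives the lower bound $(2-1)^2$. This proves \eqref{eq:subell}.

Applying \eqref{eq:subell} to $v$, and using \eqref{eq:magnetic} and \eqref{eq:gap}, we obtain
\[
D_1+D_2\geq1-(1-t)^2-\tfrac43\eta\,.
\]
Put $\gamma:=2\eta+\bar B_3^2$, so that $1-t^2\leq\gamma$ and $\frac43\eta\leq\frac23\gamma$. It suffices to prove that $D_1+D_2\geq1-\frac76\gamma$. This is trivial if $\gamma\geq\frac67$.

Otherwise $t^2>\frac17$, so $t>\frac13$. If $t\leq1$, then $(1-t)^2=\frac{1-t}{1+t}(1-t^2)\leq\gamma/2$. If $t>1$, then $(1-t)^2\leq t^2-1\leq\eta/2\leq\gamma/2$ by \eqref{eq:gap}. In both cases the claim follows.
\end{proof}

\begin{lemma}\label{lem:coercive}
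Let $R_0\in SO(4)$ and $e:=R_0^*\theta_1$. There is $U\in SU(2)$ such that
\[
\dd(u,h\circ UR_0)^2\leq C\big(D-2+3\|B-e\|^2\big)\,,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Replacing $u$ by $u\circ R_0^{-1}$, we may assume that $R_0=I$ and $e=\theta_1$. By \eqref{eq:magnetic} and \eqref{eq:linear},
\begin{align*}
E&:=\|(L_1-2)v\|^2+\|L_2v\|^2+\|L_3v\|^2-3\\
&=D-2+\|A-e\|^2+2(1-\bar B_1)\leq D-2+2\|B-e\|^2\,.
\end{align*}
Since $\|v\|=1$, the number $E$ is the quadratic form of $\Delta-4L_1+1$ at $v$. On $\H_{n,k}$ this operator equals $n(n+2)-4k+1$. This vanishes for $n=k=1$, and otherwise it is at least $\frac19(1+n(n+2))$. The projection of $v$ onto $\H_{1,1}$ has the form $Mx$ with $M\in\C^{2\times2}$, and so
\[
\|v-Mx\|^2+\|d(v-Mx)\|^2\leq9E\,.
\]
The matrix $M$ is bounded and $|v|=1$, hence $\||Mx|^2-1\|\leq C\sqrt E$. By equivalence of norms on Hermitian matrices, $|M^*M-I|\leq C\sqrt E$. The polar decomposition gives $U\in U(2)$ with $\|v-Ux\|^2_{W^{1,2}}\leq CE$.

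As $h$ is smooth, $\|u-h\circ U\|^2_{W^{1,2}}\leq CE$. Moreover $\|u^*\omega-(h\circ U)^*\omega\|=4\|B-e\|$. Multiplying $U$ by a phase, which does not change $h\circ U$, we obtain $U\in SU(2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa_j:=r_j^{-2}$, so that $\kappa_1\geq\kappa_2\geq\kappa_3$. Then
\begin{equation}\label{eq:Fhom}
\frac{\F_{\rho,g}(u)}{r_1r_2r_3}=\sum_j\kappa_jD_j+\alpha\big(\kappa_2\kappa_3\|B_1\|^2+\kappa_1\kappa_3\|B_2\|^2+\kappa_1\kappa_2\|B_3\|^2\big)\,.
\end{equation}
For $u=h$ we have $(D_1,D_2,D_3)=(0,1,1)$ and $B=\theta_1$. The normalized excess $\mathcal E:=(\F_{\rho,g}(u)-\F_{\rho,g}(h))/(r_1r_2r_3)$ is therefore
\begin{align*}
\mathcal E={}&\kappa_3(D-2)+(\kappa_2-\kappa_3)(D_1+D_2-1)+(\kappa_1-\kappa_2)D_1\\
&+\alpha\kappa_2\kappa_3\,\eta+\alpha\kappa_3(\kappa_1-\kappa_2)\|B_2\|^2+\alpha\kappa_2(\kappa_1-\kappa_3)\|B_3\|^2\,.
\end{align*}
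Condition \eqref{eq:range} means that $\alpha':=\alpha-\frac13(7r_3^2-2r_2^2)>0$, and it implies $\alpha\kappa_2>\frac53$. By Lemma~\ref{lem:two},
\[
\mathcal E\geq\kappa_3\big(D-2+\tfrac53\eta\big)+\alpha'\kappa_2\kappa_3\,\eta+\alpha\kappa_3(\kappa_1-\kappa_2)\|B_2\|^2+\tfrac12(\kappa_1-\kappa_3)\|B_3\|^2\,.
\]
All four terms are nonnegative, the first by Lemma~\ref{lem:full}. With $\Gamma:=\sum_{j:\,r_j>r_1}\|B_j\|^2$ we deduce that
\begin{equation}\label{eq:control}
D-2\leq C\mathcal E\,,\qquad\eta+\Gamma\leq C\mathcal E\,.
\end{equation}
Let $\bar B'$ be the projection of $\bar B$ onto the span of those $\theta_j$ for which $r_j=r_1$. Choose a unit vector $e$ in this span with $\bar B'=|\bar B'|e$. By \eqref{eq:gap},
\begin{equation}\label{eq:Be}
\|B-e\|^2\leq3\eta+\Gamma+\big|1-|\bar B'|^2\big|\leq5\eta+2\Gamma\,.
\end{equation}
There is $R_0\in G_g$ with $R_0^*\theta_1=e$, and $SU(2)\subset G_g$. Thus Lemma~\ref{lem:coercive}, \eqref{eq:control} and \eqref{eq:Be} give the lower bound in \eqref{eq:stab}.

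For the upper bound, invariance under $G_g$ allows us to assume that $\dd_g(u)=\dd(u,h)$. Since $\tau_1h=0$ and $\tau_2^2h=\tau_3^2h=-4h$, and since $2h\cdot(u-h)=-|u-h|^2$,
\[
\sum_j\kappa_j\big(\|\tau_ju\|^2-\|\tau_jh\|^2\big)=\sum_j\kappa_j\|\tau_j(u-h)\|^2-4(\kappa_2+\kappa_3)\|u-h\|^2\,.
\]
Also $\|B_1\|^2-1=\|B_1-1\|^2-2(1-\bar B_1)$. By \eqref{eq:linear} and \eqref{eq:Fhom} we obtain $|\mathcal E|\leq C\,\dd(u,h)^2$.
\end{proof}

The last estimate did not use \eqref{eq:range}. It shows that $h$ is a critical point of $\FS_{\rho,g}$ for every $\rho$ and every metric \eqref{eq:hom}.

\section{Finite-dimensional reduction and proof of Theorem \ref{thm:metrics}}\label{sec:reduction}

Let $P=(\rho,g)$, with $g$ any smooth metric, and let $\sigma_g:=\mathrm{vol}_g/(2\pi^2)$. In integrals against $\sigma_g$, norms and products of forms are those of $g$. For any lift $v$ of $u\in\U$,
\begin{equation}\label{eq:Flift}
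\F_P(u)=\int\big(|dv|^2-|A|^2+\rho^{-2}|dA|^2\big)\,d\sigma_g\,.
\end{equation}
We regard $h$ as a quadratic map on all of $\C^2$.

\begin{lemma}\label{lem:exact}
Let $\zeta\colon\S^3\to\R^3$ be smooth, and let $u_0$ be a smooth critical point of $\mathcal G(u):=\F_P(u)-\fint\zeta\cdot u$, with smooth lift $v_0$ and $A_0:=v_0^*\theta_1$. Put
\[
Z:=2\rho^{-2}d_g^*dA_0-2A_0\,,\qquad V:=|dv_0|_g^2+g(Z,A_0)\,.
\]
If $v$ is a lift of $u\in\U$, and $w:=v-v_0$, $a:=A-A_0$, then $\mathcal G(u)-\mathcal G(u_0)$ equals
\begin{align*}
\mathcal Q(w,a):={}&\int\big(|dw|^2+\rho^{-2}|da|^2-|a|^2+Z\cdot\langle iw,dw\rangle-V|w|^2\big)\,d\sigma_g\\
&+\fint\zeta\cdot\big(|w|^2u_0-h(w)\big)\,.
\end{align*}
\end{lemma}

\begin{proof}
We have $u=u_0+Dh(v_0)w+h(w)$ and
\begin{equation}\label{eq:ell}
a=\ell(w)+\langle iw,dw\rangle\,,\qquad\ell(w):=2\langle iw,dv_0\rangle+d\langle iv_0,w\rangle\,.
\end{equation}
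Expanding \eqref{eq:Flift} and integrating by parts, we find
\[
\mathcal G(u)-\mathcal G(u_0)=\Lambda(w)+\int\big(|dw|^2+\rho^{-2}|da|^2-|a|^2+Z\cdot\langle iw,dw\rangle\big)\,d\sigma_g-\fint\zeta\cdot h(w)\,,
\]
where
\[
\Lambda(w):=\int\big(2\,dv_0\cdot dw+Z\cdot\ell(w)\big)\,d\sigma_g-\fint\zeta\cdot Dh(v_0)w\,.
\]
Since $u_0$ is critical, the linear functional $\Lambda$ vanishes on smooth fields pointwise orthogonal to $v_0$. By density it vanishes on all such fields in $W^{1,2}$. For a real function $f\in W^{1,2}$ we have $\ell(fv_0)=2fA_0$, and so
\[
\Lambda(fv_0)=2\int Vf\,d\sigma_g-2\fint f\,\zeta\cdot u_0\,.
\]
The normal component of $w$ is $fv_0$ with $f=\langle v_0,w\rangle=-\frac12|w|^2$. Substituting gives the result.
\end{proof}

Now fix $P_0=(\rho_0,g_0)$ with $g_0$ as in \eqref{eq:hom}. For a section $\psi$ of $h^*T\S^2$, define the second variation $q(\psi)$ as the coefficient of $t^2$ in $\F_{P_0}\big((h+t\psi)/|h+t\psi|\big)$. Apply Lemma~\ref{lem:exact} with $\zeta=0$, $v_0=x$ and $v=(x+tW)/|x+tW|$. Writing $\mathcal Q_0$ for the resulting form, we obtain
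\begin{equation}\label{eq:hess}
q(dh(W))=\mathcal Q_0(W,\ell(W))
\end{equation}
for smooth tangent fields $W$. Since $d\ell(W)=2\,d\langle iW,dx\rangle$, both sides are continuous on $W^{1,2}$, and \eqref{eq:hess} extends to that space.

The integrand in \eqref{eq:energy} is the sum of $|du|_g^2$ and a convex function of the minors of $du$. Its Euler--Lagrange system therefore satisfies the strict Legendre--Hadamard condition. In particular, $q$ is the quadratic form of a self-adjoint strongly elliptic operator $\mathcal J$, whose kernel $\NN$ is a finite-dimensional space of smooth sections. Let $\Pi\colon L^2(\S^3;\R^3)\to\NN$ be the orthogonal projection, and note that $\Pi h=0$.

\begin{proposition}\label{prop:reduction}
Assume that $q\geq0$. For $P$ close to $P_0$, with $g$ smooth and close to $g_0$ in $C^2$, and for small $\nu\in\NN$, there is a smooth map $u_{P,\nu}\in\U^1$ with the following properties.
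\begin{itemize}
\item[(i)] It depends smoothly on $(P,\nu)$ in $C^{2,1/2}$, and $u_{P_0,0}=h$, $\Pi u_{P,\nu}=\nu$.
\item[(ii)] There are $\delta_0,c>0$ such that, if $|\rho-\rho_0|+\|g-g_0\|_{C^2}<\delta_0$ and $u\in\U$ satisfies $\dd(u,h)<\delta_0$, then
\begin{equation}\label{eq:reduction}
\F_P(u)\geq\F_P(u_{P,\Pi u})+c\,\dd(u,u_{P,\Pi u})^2\,.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
We look for $\psi\in C^{2,1/2}$ and $\zeta\in\NN$ such that $u=(h+\psi)/|h+\psi|$ is a critical point of $\F_P-\fint\zeta\cdot u$ and $\Pi u=\nu$. This is a smooth equation with values in $C^{0,1/2}\times\NN$. Its linearization at $h$ is $(\psi,\zeta)\mapsto(2\mathcal J\psi-\zeta,\Pi\psi)$, which is an isomorphism by Schauder theory. The implicit function theorem gives a locally unique solution $(u_{P,\nu},\zeta_{P,\nu})$, which is smooth by elliptic regularity. This proves (i).

Suppose that (ii) fails. Then there are $P_j\to P_0$ and $u_j\in\U$ with $\dd(u_j,h)\to0$ which violate \eqref{eq:reduction} with $c=1/j$. Let $u_j^0:=u_{P_j,\Pi u_j}$. Then $u_j^0\to h$ in $C^{2,1/2}$, and the multipliers $\zeta_j$ tend to $0$.

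The maps $u_j^0$ have Coulomb lifts $v_j^0\to x$ in $C^1$: take lifts close to $x$ in $C^{2,1/2}$ and correct the phase by solving a Poisson equation. The coefficients of the forms $\mathcal Q_j$ of Lemma~\ref{lem:exact} therefore converge uniformly to those of $\mathcal Q_0$.

Choose the phase of the Coulomb lift $v_j$ of $u_j$ so that
\[
\fint\langle iv_j^0,v_j\rangle=0\leq\fint\langle v_j^0,v_j\rangle\,.
\]
The $v_j$ are bounded in $W^{1,2}$, and any weak limit is a Coulomb lift of $h$. By the choice of phase this limit is $x$. Thus $w_j:=v_j-v_j^0\to0$ in $L^2$. Set
\[
a_j:=v_j^*\theta_1-(v_j^0)^*\theta_1\,,\qquad s_j^2:=\|w_j\|^2_{W^{1,2}}+\|da_j\|^2\,.
\]
We have $0<\dd(u_j,u_j^0)\leq Cs_j$. Since $\zeta_j\in\NN$ and $\Pi u_j=\Pi u_j^0$, Lemma~\ref{lem:exact} gives
\begin{equation}\label{eq:contra}
\limsup_{j\to\infty}\mathcal Q_j(w_j/s_j,a_j/s_j)\leq0\,.
\end{equation}

The forms $a_j$ are co-closed, so $\|a_j\|_{W^{1,2}}\leq C\|da_j\|$. Along a subsequence, $w_j/s_j\to W$ and $a_j/s_j\to\mathfrak a$, weakly in $W^{1,2}$ and strongly in $L^2$. As $w_j\to0$ in $L^2$, the quadratic terms $|w_j|^2/s_j$, $h(w_j)/s_j$ and $\langle iw_j,dw_j\rangle/s_j$ tend to $0$ in $L^1$. We may therefore pass to the limit in the relations $|v_j|=1$, \eqref{eq:ell} and $\Pi(u_j-u_j^0)=0$. This gives
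\[
\langle x,W\rangle=0\,,\qquad\mathfrak a=\ell(W)\,,\qquad\Pi(dh(W))=0\,.
\]
The first two terms of $\mathcal Q_j$ are weakly lower semicontinuous, and all the others converge. By \eqref{eq:contra} and \eqref{eq:hess}, $q(dh(W))\leq0$. Since $q\geq0$, the section $dh(W)$ belongs to $\NN$, and so it vanishes.

Hence $W=i\chi x$ for a real function $\chi$, and $\mathfrak a=d\chi$. As $\mathfrak a$ is co-closed, $\chi$ is constant, and the choice of phase gives $\chi=0$. So $W=0$ and $\mathfrak a=0$. All the lower order terms in \eqref{eq:contra} now tend to $0$, while the sum of the first two stays bounded away from $0$ by the definition of $s_j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metrics}]
By Theorem~\ref{thm:main} we have $q\geq0$ for $P_0=(\rho,g_0)$. Let $P=(\rho,g)$ with $\|g-g_0\|_{C^2}\leq\varepsilon$. Then $|\F_P/\F_{P_0}-1|\leq C\varepsilon$, so \eqref{eq:stab} shows that
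\begin{equation}\label{eq:near}
u\in\U^1,\quad\F_P(u)\leq\F_P(h)+\varepsilon\qquad\Longrightarrow\qquad\dd_{g_0}(u)\leq C\sqrt\varepsilon\,.
\end{equation}
For such a map choose $R\in G_{g_0}$ with $\dd(u\circ R,h)\leq C\sqrt\varepsilon$. If $\varepsilon$ is small, Proposition~\ref{prop:reduction} applies to $u\circ R$ and $P_R:=(\rho,R^*g)$. With $\nu:=\Pi(u\circ R)$ it gives
\[
\F_P(u)\geq\F_P(u_{P_R,\nu}\circ R^{-1})\,,
\]
with equality only if $u=u_{P_R,\nu}\circ R^{-1}$. The parameters $(R,\nu)$ range in a compact set, so minimizers exist. Every minimizer is of this form, hence it is smooth and $C^1$-close to a submersion.

Suppose now that $r_1<r_2$. Then $R^*\theta_1=\pm\theta_1$ for $R\in G_{g_0}$, so the minimizers for $g_0$ are the maps $Oh$, $O\in O(3)$. The lower bound in \eqref{eq:stab} shows that $\NN$ is the tangent space $\{Sh\colon S\in\mathfrak{so}(3)\}$ to this orbit.

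For $u$ as in \eqref{eq:near}, let $O\in O(3)$ minimize $\|u-Oh\|$. Then $\Pi(O^{-1}u)=0$ and $\dd(O^{-1}u,h)\leq C\sqrt\varepsilon$. Thus \eqref{eq:reduction} is the desired estimate, with $u_g:=u_{P,0}$. In particular $\F_P(u_g)\leq\F_P(h)$. For the remaining maps $u\in\U^1$ the excess is at least $\varepsilon$, and the estimate follows from $\dd(u,u_g)^2\leq C(1+\F_P(u))$.
\end{proof}

\section{The stability threshold and proof of Theorem \ref{thm:threshold}}\label{sec:threshold}

In this section $g_0$ is the round metric and $\rho_0=2$, which corresponds to $\alpha=1$. Every section of $h^*T\S^2$ has the form $dh(X)$, where
\[
X=\xi\tau_2=\xi_2\tau_2+\xi_3\tau_3\,,\qquad\xi=\xi_2+i\xi_3\colon\S^3\to\C\,.
\]
We write $q(X)$ for $q(dh(X))$, and we decompose $\xi=\sum\xi_{n,k}$ with $\xi_{n,k}\in\H_{n,k}$. The nonnegativity in the next lemma is due to \cite{SS07}; we need a more precise statement.

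\begin{lemma}\label{lem:hessian}
We have $q\geq0$. The kernel $\NN$ is spanned by the images under $dh$ of the Killing fields and of the fields $\nabla x^j$. The functional $X\mapsto\fint(x^1)^2\dv X$ vanishes on the kernel, and
\begin{equation}\label{eq:gain}
\min_X\Big(q(X)+2\fint(x^1)^2\dv X\Big)=-\frac5{144}\,.
\end{equation}
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:exact} we now have $Z=0$ and $V=3$. Moreover $\ell(X)=2(\xi_2\theta_3-\xi_3\theta_2)$. By \eqref{eq:curl}, the variation $b:=\frac12\curl\ell(X)$ of $B$ satisfies
\begin{equation}\label{eq:b}
b_1=\dv X=\re\partial\xi\,,\qquad b_2+ib_3=-(\tau_1-2i)\xi\,.
\end{equation}
The derivatives of the $\C^2$-valued map $\tau_2$ along $\tau_1,\tau_2,\tau_3$ are $-i\tau_2$, $-x$ and $ix$. Hence
\[
|dX|^2=|(\tau_1-i)\xi|^2+|\tau_2\xi|^2+|\tau_3\xi|^2+2|\xi|^2\,.
\]
Therefore \eqref{eq:hess} becomes
\[
q(X)=\|dX\|^2-7\|\xi\|^2+\|b\|^2=\sum_{n,k}\big(n(n+2)+k^2-6k\big)\|\xi_{n,k}\|^2+\|\re\partial\xi\|^2\,.
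\]
Different degrees $n$ decouple, and we examine them using \eqref{eq:lower}. Note that the horizontal part of a vector $(y_1,y_2)\in\C^2$ corresponds to $\xi=z_1y_2-z_2y_1$.

For $n\geq3$ all the coefficients are positive. For $n=0$ the form vanishes, and $X$ is a Killing field. For $n=1$ we have $\|\re\partial\xi\|^2=2\|\xi_{1,1}\|^2$, so $q=10\|\xi_{1,-1}\|^2$. The kernel $\H_{1,1}$ corresponds to the fields $\nabla x^j$.

For $n=2$, put $F_0:=\re\partial\xi_{2,2}$ and $F_2:=\re\partial\xi_{2,0}$. These are arbitrary real elements of $\H_{2,0}$ and of $\H_{2,2}\oplus\H_{2,-2}$ respectively, and $\|F_2\|^2=4\|\xi_{2,0}\|^2$. Thus
\[
q=\|F_0\|^2+3\|F_2\|^2+24\|\xi_{2,-2}\|^2\,.
\]
The kernel is three-dimensional, and it is given by the Killing fields $Mx$ with $M\in\mathfrak{su}(2)$.

On $\NN$ the divergence has no component of degree $0$ or $2$, so the linear functional vanishes there. Finally,
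\[
(x^1)^2=\tfrac14+f_0+f_2\,,\qquad f_0:=\tfrac14(|z_1|^2-|z_2|^2)\,,\qquad f_2:=\tfrac12\re z_1^2\,,
\]
with $\|f_0\|^2=\frac1{48}$ and $\|f_2\|^2=\frac1{24}$. The minimum in \eqref{eq:gain} is $-\|f_0\|^2-\frac13\|f_2\|^2=-\frac5{144}$.
\end{proof}

For $p\in\R^4$, let $p_0:=\sqrt{1+|p|^2}$ and $\mu_p:=p_0+p\cdot x$. The conformal diffeomorphisms
\[
\phi_p(x):=\frac1{\mu_p}\Big(x+p+\frac{p\cdot x}{1+p_0}\,p\Big)
\]
satisfy $g_p:=\phi_p^*g_0=\mu_p^{-2}g_0$ and $R\phi_pR^{-1}=\phi_{Rp}$ for $R\in SO(4)$. Their derivatives in $p$ at $p=0$ are the fields $\nabla x^j$. We have $\F_\rho(u)=\F_{\rho,g_p}(u\circ\phi_p)$, and
\begin{equation}\label{eq:Fp}
\F_{\rho,g_p}(u)=\fint\Big(\frac{|du|^2}{4\mu_p}+\alpha\mu_p|B|^2\Big)\,.
\end{equation}
Since $\fint\mu_p=p_0$ and $\fint\mu_p^{-1}=2/(1+p_0)$, we recover Ward's formula \cite[Section 4]{Ward}:
\begin{equation}\label{eq:ward}
\F_{\rho,g_p}(h)=2+\alpha+(\alpha-1)(p_0-1)+\frac{(p_0-1)^2}{p_0+1}\,.
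\end{equation}
For $(\alpha,p)$ near $(1,0)$, let $u^{\alpha,p}:=u_{(\rho,g_p),0}$ be the map given by Proposition~\ref{prop:reduction}.

\begin{lemma}\label{lem:reduced}
For $U\in U(2)$ we have $u^{\alpha,Up}\circ U=O_Uu^{\alpha,p}$. Moreover, $\F_{\rho,g_p}(u^{\alpha,p})=\varphi(\alpha,|p|^2)$ for a smooth function $\varphi$ which satisfies
\begin{equation}\label{eq:phi}
\varphi(\alpha,t)=2+\alpha+\frac{\alpha-1}2\,t+\frac{13}{144}\,t^2+O\big(t(t+|\alpha-1|)^2\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
The transformation $u\mapsto O_U^{-1}u\circ U$ fixes $h$ and commutes with $\Pi$, and $U^*g_{Up}=g_p$. The equivariance thus follows from local uniqueness in the implicit function theorem. As $U(2)$ is transitive on spheres, the reduced energy is a smooth radial function of $p$, and hence a smooth function of $|p|^2$.

Take $p=(s,0,0,0)$. By \eqref{eq:amgm}, the density $\frac14|du|^2-2B_1$ is nonnegative. It vanishes identically for $u=h$, so its first variation there is zero. By \eqref{eq:b}, the first variation of \eqref{eq:Fp} at $h$ is therefore
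\[
X\mapsto2\fint(\mu_p^{-1}+\alpha\mu_p)\dv X\,,\qquad\mu_p^{-1}+\alpha\mu_p=2+\frac{(\mu_p-1)^2}{\mu_p}+(\alpha-1)\mu_p\,.
\]
Up to a constant, this weight is $O(s^2+|\alpha-1||s|)$ in $C^2$. So $u^{\alpha,p}-h$ is of the same order in $C^{2,1/2}$, and $\varphi(\alpha,s^2)$ differs from \eqref{eq:ward} by $O\big((s^2+|\alpha-1||s|)^2\big)$. This gives
\[
\varphi(\alpha,0)=2+\alpha\,,\qquad\partial_t\varphi(\alpha,0)=\tfrac12(\alpha-1)+O\big((\alpha-1)^2\big)\,.
\]
For $\alpha=1$ the weight is $2+s^2(x^1)^2+O(|s|^3)$. The equation defining $u^{1,p}$ then gives $u^{1,p}=h+s^2dh(X_*)+O(|s|^3)$, where $X_*$ is the minimizer in \eqref{eq:gain} which is orthogonal to the kernel. Taylor's formula and \eqref{eq:ward} yield
\[
\varphi(1,s^2)=3+\Big(\frac18-\frac5{144}\Big)s^4+O(|s|^5)\,.
\]
Since $\varphi$ is smooth, these facts imply \eqref{eq:phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
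For $u\in\U^1$ write
\[
\mathcal E_\alpha(u):=\F_\rho(u)-\F_\rho(h)=D-2+\alpha\eta\,.
\]
Lemma~\ref{lem:coercive} and \eqref{eq:Be}, in which now $\Gamma=0$, give for every $\alpha>0$
\begin{equation}\label{eq:dist}
\dd(u)^2\leq C\big(\mathcal E_\alpha(u)+15\eta\big)\,.
\end{equation}
Let $\delta$ be small, let $\alpha$ be close to $1$, and let $u\in\U^1_\delta$ satisfy $\mathcal E_\alpha(u)\leq\delta$. Since $\eta\leq\delta$, after a rotation we have $\dd(u,h)\leq C\sqrt\delta$.

A change of variables shows that $\Pi(u\circ R\circ\phi_p)$ is a smooth function of $(u,R,p)\in L^2\times SO(4)\times\R^4$. By Lemma~\ref{lem:hessian}, its differential in $(R,p)$ at $(h,I,0)$ is onto $\NN$. Hence there are $R$ and $p$, with $|R-I|+|p|\leq C\sqrt\delta$, such that $\tilde u:=u\circ R\circ\phi_p$ satisfies $\Pi\tilde u=0$. We also have $\dd(\tilde u,h)\leq C\sqrt\delta$, so Proposition~\ref{prop:reduction} gives
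\begin{equation}\label{eq:final}
\F_\rho(u)\geq\varphi(\alpha,|p|^2)+c\,\dd(\tilde u,u^{\alpha,p})^2\,.
\end{equation}

To prove (i), first let $\alpha=1$. If $\mathcal E_1(u)\leq\delta$, then \eqref{eq:phi} and \eqref{eq:final} yield
\[
\mathcal E_1(u)\geq c\big(|p|^4+\dd(\tilde u,u^{1,p})^2\big)\geq c\,\dd(u)^4\,,
\]
because $\dd(u)\leq C\big(|p|+\dd(\tilde u,u^{1,p})\big)$ and both terms are small. If $\mathcal E_1(u)>\delta$, then $\mathcal E_1(u)\geq c\,\dd(u)^2$ by \eqref{eq:dist}. This proves the estimate for $\rho=2$.

For $\rho<2$ we have $\mathcal E_\alpha=\mathcal E_1+(\alpha-1)\eta$ and $\alpha-1\geq2-\rho$. Thus $\mathcal E_\alpha\geq\mathcal E_1$ and $\mathcal E_\alpha\geq\frac{2-\rho}2(\mathcal E_1+\eta)$, and \eqref{eq:dist} gives the remaining term in the estimate.

For the sharpness of the exponent, take $u=h\circ\phi_p^{-1}$. By \eqref{eq:ward}, $\mathcal E_1(u)=O(|p|^4)$ and $\eta=p_0-1$. By \eqref{eq:eta}, $\dd(u)^2\geq c\,\eta\geq c|p|^2$ for small $p$.

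To prove (ii), let $\alpha<1$ be close to $1$. By \eqref{eq:phi}, the function $\varphi(\alpha,\cdot)$ is strictly convex on a fixed interval $[0,t_0]$, and it has there a unique minimum point $t_\alpha$. It satisfies
\[
t_\alpha=\tfrac{36}{13}(1-\alpha)+O\big((1-\alpha)^2\big)\,,\qquad
\varphi(\alpha,t_\alpha)=2+\alpha-\tfrac9{13}(1-\alpha)^2+O\big((1-\alpha)^3\big)\,.
\]
Set $u_\rho:=u^{\alpha,p_\alpha}\circ\phi_{p_\alpha}^{-1}$ with $p_\alpha:=(\sqrt{t_\alpha},0,0,0)$. This map is smooth, and it converges to $h$ in $C^2$ as $\rho\downarrow2$. So for $\rho$ close to $2$ it satisfies the constraint defining $\U^1_\delta$ with strict inequality.

By \eqref{eq:final}, $u_\rho$ minimizes $\F_\rho$ in $\U^1_\delta$, and hence it is a critical point. Any other minimizer has $|p|^2=t_\alpha$ and $\tilde u=u^{\alpha,p}$. By the equivariance in Lemma~\ref{lem:reduced}, it is of the form $Ou_\rho\circ R$.

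The matrices $U=\mathrm{diag}(1,e^{i\vartheta})$ fix $p_\alpha$, so $u_\rho\circ U=O_Uu_\rho$. This is the axial symmetry. Finally $1-\alpha=(\rho-2)+O((\rho-2)^2)$, and multiplying the expansion of $\varphi(\alpha,t_\alpha)$ by $8\pi^2$ gives the stated formula.
\end{proof}

\begin{remark}[\textit{On the restriction to $\U^1_\delta$}]\label{rem:conditional}
Suppose that the maps $h\circ R$ are the only minimizers of $\FS_2$ in $\U^1$, which we have not proved. Along a minimizing sequence, the Coulomb lifts and the forms $A$ are bounded in $W^{1,2}$. The invariant $Q=\fint A\cdot B$ passes to weak limits, so every weak limit is a minimizer. Both terms of the energy are lower semicontinuous, so each of them converges, and $\eta\to0$. It follows that $\mathcal E_1$ has a positive lower bound on $\U^1\setminus\U^1_\delta$. Since $\dd(u)^2\leq C(1+\F_2(u))$, and $\F_\rho\geq\alpha\F_2$ for $\alpha\leq1$, both parts of Theorem~\ref{thm:threshold} would then hold in all of $\U^1$, with smaller $c$ and $\varepsilon$.
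\end{remark}

\end{document}
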